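\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\title[Two nests of limit cycles]{Two nests of limit cycles in quadratic systems\\ with real singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a planar quadratic system has limit cycles around two foci, one of the two nests is known to contain a single cycle. We determine the size of the other nest for all systems whose finite singular points are real, in particular for all systems with a finite saddle. Such a system has exactly two limit cycles, and both are hyperbolic. Hence a distribution $(n,1)$ with $n\ge2$ requires a pair of non-real singular points. The proof combines a stability criterion for Li\'enard systems with the fact that two quartic polynomials attached to the system have the same sum of roots. It also yields a short proof of Zhang's distribution theorem.
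\end{abstract}

\maketitle

\section{Introduction and Main Results}

We study quadratic systems
\begin{equation}\label{eq:QS}
x'=X_1(x,y),\qquad y'=X_2(x,y),
\end{equation}
where $X_1,X_2$ are real polynomials of degree at most two. A singular point is a common zero of $X_1,X_2$ in $\mathbb{C}^2$. A limit cycle is an isolated periodic orbit, and it is hyperbolic if the integral of the divergence along it is not zero. The second part of Hilbert's 16th problem asks for the number and relative position of the limit cycles. A uniform bound for each degree is obtained in the preprint \cite{OA}, but the maximum is unknown even for \eqref{eq:QS}.

The following facts are classical, see \cite{Co1}.
\begin{itemize}
\item[$(Q_1)$] A periodic orbit of \eqref{eq:QS} surrounds exactly one real singular point.
\item[$(Q_2)$] Periodic orbits of \eqref{eq:QS} with disjoint interiors have opposite orientations.
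\end{itemize}
Thus the limit cycles form at most two nests. If these contain $n_1$ and $n_2$ cycles, the system is said to have distribution $(n_1,n_2)$. The examples of Chen and Wang \cite{CW} and of Shi \cite{Shi} realize the distribution $(3,1)$.

Huang and Reyn \cite{HR} proved that one of two nests contains exactly one cycle when the singular points have total multiplicity three. Zegeling and Kooij \cite{ZK} treated the distribution problem for four real singular points. Zhang \cite{Zh} obtained uniqueness in one of the nests for every quadratic system, and Zegeling \cite{Ze} simplified and completed his proof. So only distributions $(n,1)$ occur, and the two-nest case of Hilbert's problem for \eqref{eq:QS} consists in bounding $n$. Our main result solves it when there are no non-real singular points.

We call a nest \emph{simple} if it consists of one hyperbolic limit cycle around a strong focus, and no other periodic orbit surrounds that focus.

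\begin{theo}\label{theo:main}
Assume that \eqref{eq:QS} has limit cycles around two different singular points, and that all its singular points are real. Then both nests are simple. In particular, \eqref{eq:QS} has exactly two limit cycles.
\end{theo}

No genericity is assumed, either at the finite singular points or at infinity. A system with two nests has at most four singular points, and the non-real ones come in pairs. Hence Theorem~\ref{theo:main} applies whenever there is a third real singular point, for instance a saddle, or there are fewer than four singular points. This can be restated as follows.

\begin{coro}
If \eqref{eq:QS} has three or more limit cycles, then either they all surround the same focus, or the singular points are two foci and a pair of non-real points.
\end{coro}

The examples with distribution $(3,1)$ show that the hypothesis on the singular points cannot be dropped. Without it, our argument gives a short proof of the theorem of \cite{Zh,Ze}.

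\begin{theo}\label{theo:zhang}
If \eqref{eq:QS} has limit cycles around two different singular points, then at least one of the nests is simple.
\end{theo}

To our knowledge Theorem~\ref{theo:main} is new. We have not had access to the full texts of \cite{HR,ZK,Zh,Ze}, so we cannot exclude an overlap with them. This is most likely for Proposition~\ref{prop:I}, which needs only a classical test.

The reduction of \eqref{eq:QS} to a Li\'enard system, and the comparison of the two halves of a cycle in the variable $F(x)$, go back to Cherkas and Coppel, see \cite{Co2}. Theorem~\ref{theo:crit} below is a variant of the uniqueness theorems of Coppel \cite{Co2} and Zhang Zhifen \cite{ZZ}, with their monotonicity hypotheses replaced by a condition on a single straight line. We verify this condition by choosing a free multiplier so that certain changes of sign coincide. That device is used in \cite{BFO} to fix the stability of closed solutions of Abel equations. The step specific to quadratic systems is Lemma~\ref{lema:pencil}.

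\section{Stability of Periodic Orbits}\label{sec:lienard}

Let $F,g$ be analytic on an open interval $J$, put $f=F'$, and consider
\begin{equation}\label{eq:L}
x'=y-F(x),\qquad y'=-g(x),\qquad (x,y)\in J\times\mathbb{R}.
\end{equation}
In this section we assume that
\begin{itemize}
\item[$(L)$] $f$ has a unique zero $a\in J$, $g$ has a unique zero $\alpha\in J$, and $f'(a)>0$, $g'(\alpha)>0$.
\end{itemize}
Write $\lambda=g/f$. A \emph{crossing} is a pair $x_1<a<x_2$ of points of $J$ such that
\[
F(x_1)=F(x_2),\qquad \lambda(x_1)=\lambda(x_2).
\]
The function $\lambda$ is positive outside the closed segment joining $a$ and $\alpha$, and non-positive at the points $x\neq a$ of that segment. At most one of $x_1,x_2$ can lie in the segment, so every crossing satisfies
\begin{equation}\label{eq:pos}
\lambda(x_1)=\lambda(x_2)>0,\qquad x_1<\min\{a,\alpha\},\qquad x_2>\max\{a,\alpha\}.
\end{equation}

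\begin{theo}\label{theo:crit}
Let $x_1<x_2$ be a crossing and let $\ell$ be an affine function. Assume that $\lambda-\ell(F)$ vanishes at $x_1$ and $x_2$, and has alternating strict signs on the four open intervals into which $x_1,a,x_2$ divide $J$. Then \eqref{eq:L} has at most one periodic orbit, and this orbit is hyperbolic.
\end{theo}

We first describe the two halves of a periodic orbit $\gamma$. Adding a constant to $F$ and $y$, we may assume that $F(a)=0$.

The singular point divides the curve $y=F(x)$ into two transversals, and $\gamma$ meets each of them once. So $x$ has one minimum and one maximum along $\gamma$, lying on opposite sides of $\alpha$. By Bendixson's criterion they also lie on opposite sides of $a$. Hence the line $x=a$ cuts $\gamma$ into two arcs, at points with ordinates $y_-<0<y_+$.

Label the two sides of $a$ by $i=1,2$, in either order. On each side $w=F(x)>0$ is a coordinate, and $\lambda$ becomes an analytic function $\lambda_i(w)$. In the time $d\theta=f\,dt$ the two arcs satisfy
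\[
\frac{dw}{d\theta}=y-w,\qquad \frac{dy}{d\theta}=-\lambda_i(w).
\]
Since $f$ changes sign at $a$, both arcs run from $(0,y_+)$ to $(0,y_-)$ as $\theta$ increases. Along the $i$-th arc, $w$ rises to a height $H_i$, with $\lambda_i(H_i)>0$, and then falls back to zero. Let $U_i(w)$ and $V_i(w)$ be the values of $|dw/d\theta|$ on the way up and on the way down. They vanish at $H_i$, they equal $y_+$ and $-y_-$ at $w=0$, and
\begin{equation}\label{eq:UV}
(U_i^2)'=-2U_i-2\lambda_i,\qquad (V_i^2)'=2V_i-2\lambda_i .
\end{equation}
Subtracting these equations and integrating, we obtain
\begin{equation}\label{eq:area}
\int_0^{H_1}(U_1+V_1)\,dw=\frac{y_+^2-y_-^2}{2}=\int_0^{H_2}(U_2+V_2)\,dw .
\end{equation}
The $\theta$-duration of the $i$-th arc is $T_i=\int_0^{H_i}(U_i^{-1}+V_i^{-1})\,dw$. Therefore
\begin{equation}\label{eq:div}
\oint_\gamma \operatorname{div}\,dt=-\oint_\gamma f\,dt=\pm(T_1-T_2),
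\end{equation}
where the sign depends only on the labelling of the sides.

Suppose that $U,\tilde U$ solve the first equation in \eqref{eq:UV} on $[w_1,w_2]$, for functions $\lambda,\tilde\lambda$. Then $\delta=U^2-\tilde U^2$ solves the linear equation
\[
\delta'=-\frac{2\delta}{U+\tilde U}+2(\tilde\lambda-\lambda).
\]
For the arcs considered here its coefficients are integrable, because the durations are finite and $|\lambda\,dw|=|g\,dx|$. Variation of constants gives two comparison rules.
\begin{itemize}
\item[$(C_1)$] If $\lambda\le\tilde\lambda$ and $U(w_1)\ge\tilde U(w_1)$, then $U\ge\tilde U$ on $[w_1,w_2]$. If moreover $\lambda<\tilde\lambda$, then $U>\tilde U$ on $(w_1,w_2]$.
\item[$(C_2)$] If $\lambda\ge\tilde\lambda$ and $U(w_2)\ge\tilde U(w_2)$, then $U\ge\tilde U$ on $[w_1,w_2]$.
\end{itemize}
The same rules hold for $V$.

\begin{prop}\label{prop:cross}
Either $\lambda_1-\lambda_2$ takes both signs on $(0,\min\{H_1,H_2\})$, or $\lambda_1=\lambda_2$ on their common domain and $\gamma$ is not isolated. In particular, if \eqref{eq:L} has a limit cycle, then there is a crossing and $\lambda$ is not a function of $F$.
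\end{prop}

\begin{proof}
Suppose, for instance, that $\lambda_1\le\lambda_2$ on that interval. By $(C_1)$ we have $U_1\ge U_2$ and $V_1\ge V_2$, and hence $H_1\ge H_2$. Then \eqref{eq:area} forces $U_1=U_2$. So $\lambda_1=\lambda_2$ on the interval, and by analyticity on their common domain.

Now take $y$ close to $y_+$ and follow the orbit through $(a,y)$ forwards and backwards until it meets $x=a$ again. The two arcs have the same function $U$ by $(C_1)$, hence the same height, and then the same function $V$ by $(C_2)$. They end at the same point, so all orbits near $\gamma$ are periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:crit}]
Put $w_*=F(x_1)=F(x_2)$. By hypothesis, the sides can be labelled so that
\[
\lambda_1<\ell<\lambda_2\quad\text{for } w<w_*,\qquad
\lambda_2<\ell<\lambda_1\quad\text{for } w>w_*,
\]
each inequality holding on the domain of the function $\lambda_i$ involved. Let $\gamma$ be any periodic orbit. We shall prove that $T_1<T_2$.

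By Proposition~\ref{prop:cross}, $w_*<\min\{H_1,H_2\}$. By $(C_1)$, $U_1>U_2$ and $V_1>V_2$ on $(0,w_*]$. So the first arc spends less time than the second in the region $w\le w_*$.

Next, $H_1<H_2$. Otherwise $(C_2)$ would give $U_1\ge U_2$ and $V_1\ge V_2$ on $[w_*,H_2]$ as well, contradicting \eqref{eq:area}.

We have $\ell(w_*)>0$ by \eqref{eq:pos}, and $\ell(H_2)>\lambda_2(H_2)>0$. Thus $\ell>0$ on $[w_*,H_2]$. For $H\in(w_*,H_2]$, consider the solution of
\[
w''+w'+\ell(w)=0,\qquad w(0)=H,\quad w'(0)=0,
\]
where primes denote $d/d\theta$. While $w\ge w_*$ we have $(e^\theta w')'\le-e^\theta\min_{[w_*,H_2]}\ell$. So $w$ descends monotonically to $w_*$ in both time directions. Let $\tau(H)$ be the duration of this arc. Its speeds satisfy \eqref{eq:UV} with $\ell$ in place of $\lambda_i$.

If $\kappa$ is the slope of $\ell$, the solution is $w=H-\ell(H)\varphi(\theta)$, where
\[
\varphi''+\varphi'+\kappa\varphi=1,\qquad \varphi(0)=\varphi'(0)=0 .
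\]
The arc ends, in each direction, when $\varphi$ first reaches the level $(H-w_*)/\ell(H)$. The derivative of this level with respect to $H$ is $\ell(w_*)/\ell(H)^2>0$. Since $\varphi$ does not depend on $H$, the function $\tau$ is increasing.

Let $\tau_i$ be the time spent by the $i$-th arc of $\gamma$ in $w\ge w_*$. Applying $(C_2)$ on $[w_*,H_1]$ and on $[w_*,H_2]$, we get
\[
\tau_1\le\tau(H_1)<\tau(H_2)\le\tau_2 .
\]
Hence $T_1<T_2$. By \eqref{eq:div}, all periodic orbits are hyperbolic and have the same stability. Two of them would bound an annulus without singular points. By the Poincar\'e--Bendixson theorem, a non-periodic orbit in this annulus would approach periodic orbits in both time directions, which is impossible.
\end{proof}

Horizontal lines give a form of the test of \cite{ZZ}. Define the positive analytic function
\[
\Lambda(x)=\frac{x-a}{x-\alpha}\,\lambda(x),\qquad x\in J.
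\]

\begin{coro}\label{coro:mono}
Assume that \eqref{eq:L} has a limit cycle and that $\Lambda'>0$ (resp.\ $\Lambda'<0$) on $J$. Then $a<\alpha$ (resp.\ $a>\alpha$), and the cycle is hyperbolic and is the only periodic orbit.
\end{coro}

\begin{proof}
Changing the signs of $x$ and $t$ if necessary, we may assume that $\Lambda'>0$. Take a crossing $x_1<x_2$. If $a\ge\alpha$, then \eqref{eq:pos} gives
\[
\lambda(x_1)\le\Lambda(x_1)<\Lambda(x_2)\le\lambda(x_2),
\]
a contradiction. So $a<\alpha$. Then $\lambda$ is strictly increasing for $x<a$ and for $x>\alpha$, and it is non-positive on $(a,\alpha]$. Theorem~\ref{theo:crit} applies with the constant function $\ell=\lambda(x_1)$.
\end{proof}

Since the trace at the singular point is $-f(\alpha)$, the condition $a\neq\alpha$ means that the focus is strong.

\section{Reduction to Li\'enard Systems}

From now on, \eqref{eq:QS} has limit cycles around two different singular points.

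\begin{prop}\label{prop:red}
There exist numbers $m\ge0$ and $A,B>0$, a real polynomial $P$ of degree at most four, and a straight line met by no periodic orbit, with the following properties.
\begin{enumerate}
\item The two sides of the line are given by $u>0$ and $u<0$ for a suitable coordinate $u$. On each side, changes of coordinates and time transform \eqref{eq:QS} into \eqref{eq:L}, with $x=|u|\in(0,\infty)$ and, up to positive constant factors,
\[
f=|u|^{m-2}p(u),\qquad g=|u|^{2m-3}P(u),\qquad p(u)=(u-A)(u+B).
\]
\item The singular points correspond to the non-zero roots of $P$, and the real ones to the real roots. The two nests surround the points given by roots $\alpha>0$ and $-\beta<0$, and $P'(\alpha)>0>P'(-\beta)$.
\item One of the following holds:
\begin{itemize}
\item[(I)] $P(0)\ge0$;
\item[(II)] $P(0)<0$, $0<m<1$, and $P$ is a monic quartic whose roots have sum $(2+1/m)(A-B)$.
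\end{itemize}
\end{enumerate}
\end{prop}

\begin{proof}
A singular point surrounded by a periodic orbit has non-real eigenvalues. Indeed, along a line through it in the direction of a real eigenvector, the normal component of the field would be a polynomial of degree at most two with a double zero. That line could not be crossed in both directions.

Let $Z$ be the homogeneous quadratic part of the field. The cubic form $\det(e,Z(e))$ has a real zero $e\ne0$. Taking $e$ as the direction of the $y$-axis, we have $x'=h(x)+b(x)y$, with $b$ affine. The orientation of the orbits around a focus is given by the sign of $b$ at the focus. By $(Q_2)$, $b$ has opposite signs at our two foci. So we can use $s=b(x)$ as a coordinate, and an affine change of $y$ gives
\begin{equation}\label{eq:normal}
s'=sy+q,\qquad y'=cy^2+ly+\mu(sy+q)+r_0+r_1s+r_2s^2 .
\end{equation}
No periodic orbit meets $s=0$, since $s'=q$ there. The nests lie on opposite sides of this line.

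Take $u=s$ or $u=1/s$, and put $z=u'/u$. A direct computation gives
\[
u'=uz,\qquad z'=-mz^2-\frac{\hat p(u)}{u}\,z-\frac{\hat P(u)}{u^2},
\]
where, for $u=1/s$,
\begin{equation}\label{eq:inv}
\begin{gathered}
m=c,\qquad \hat p=(2c+1)qu^2-lu-\mu,\\
\hat P=cq^2u^4-qlu^3+r_0u^2+r_1u+r_2,
\end{gathered}
\end{equation}
and, for $u=s$,
\begin{equation}\label{eq:dir}
\begin{gathered}
m=-c,\qquad \hat p=(2c+1)q-lu-\mu u^2,\\
\hat P=-\left(cq^2-qlu+r_0u^2+r_1u^3+r_2u^4\right).
\end{gathered}
\end{equation}
Put $x=|u|$ and $Y=x^mz$, and divide the field by $x^{1-m}$. The result is
\[
x'=Y,\qquad Y'=\mp x^{m-2}\hat p(u)\,Y-x^{2m-3}\hat P(u),
\]
with the upper sign for $u>0$. This is \eqref{eq:L} in the coordinate $y=Y+F(x)$.

If $\hat p\equiv0$, the last system is Hamiltonian and has no limit cycles. So, by Bendixson's criterion, $\hat p$ changes sign on each half-line. Hence it is a non-zero multiple of $(u-A)(u+B)$ with $A,B>0$. In particular, $q\ne0$ and $\mu\neq0$. The change $(t,Y)\mapsto(-t,-Y)$ reverses the sign of $f$ and preserves $g$. This proves (1), with $P$ any positive multiple of $\hat P$.

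Since $q\neq0$, the singular points of \eqref{eq:normal} are the points $(s,-q/s)$ for which $\hat P(u)=0$. At a real one the Jacobian determinant is $\hat P'(u)/u$, and this is positive at the foci. So (2) holds.

It remains to choose $u$ and $e$. If $c\le0$, then \eqref{eq:dir} gives (I). If $c>0$ and $r_2\ge0$, then \eqref{eq:inv} gives (I). If $0<c<1$ and $r_2<0$, then \eqref{eq:inv} gives (II), because
\[
A-B=\frac{l}{(2c+1)q}
\]
and the roots of $\hat P$ have sum $l/(cq)$.

Finally, let $c\ge1$ and $r_2<0$. Since $\mu\ne0$, the equation $(c-1)k^2+\mu k+r_2=0$ has a real root $k\neq0$. The vector $\tilde e=(1,k)$ satisfies $Z(\tilde e)=k\tilde e$, so the reduction can be repeated with $\tilde e$ in place of $e$. In general, if $Z(e)=\nu e$, the coefficient $c$ in \eqref{eq:normal} equals $\nu/(\operatorname{tr}DZ(e)-2\nu)$. Indeed, this holds in the coordinates of \eqref{eq:normal}, and the expression is invariant under linear changes and under scaling of $e$. The new coefficient $\tilde c$ therefore satisfies
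\[
\frac1{\tilde c}=2c-1+\frac{\mu}{k}=c-\frac{r_2}{k^2}>1 ,
\]
and we are in one of the previous cases.
\end{proof}

Let $J_+\subset(0,\infty)$ and $J_-\subset(-\infty,0)$ be the largest open intervals that contain $\alpha$ and $-\beta$, respectively, and no other root of $P$. A periodic orbit of a Li\'enard system surrounds every singular point whose abscissa lies in its range. So, by $(Q_1)$, the periodic orbits around the two foci lie over $J_+$ and $J_-$. Bendixson's criterion gives
\[
A\in J_+,\qquad -B\in J_- .
\]
Thus $(L)$ holds for both nests, which we call the positive and the negative nest. The change $u\mapsto-u$ interchanges them and preserves the conclusions of Proposition~\ref{prop:red}.

Up to positive constant factors, we have
\begin{equation}\label{eq:lambda}
\lambda=|u|^{m-1}\frac{P(u)}{p(u)}\quad\text{on } J_\pm,\qquad
\Lambda=\frac{u^{m-1}P(u)}{(u-\alpha)(u+B)}\quad\text{on }J_+ .
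\end{equation}
By Proposition~\ref{prop:cross}, each nest has a crossing. We fix one for each, $u_1,u_2\in J_+$ and $v_1,v_2\in J_-$. By \eqref{eq:pos},
\begin{equation}\label{eq:order}
\begin{gathered}
0<u_1<\min\{A,\alpha\},\qquad u_2>\max\{A,\alpha\},\\
v_2<-\max\{B,\beta\},\qquad -\min\{B,\beta\}<v_1<0 .
\end{gathered}
\end{equation}

\section{A Sufficient Criterion}

In this section we assume (II). Put
\[
L=\Big(1+\frac1m\Big)(A-B),\qquad Q(u)=u^2-Lu+\frac{1+m}{1-m}AB,\qquad S=pQ .
\]
Since $uQ'+(m-1)Q=(m+1)p$, on both sides we can take
\begin{equation}\label{eq:F}
F=|u|^{m-1}Q(u),
\end{equation}
up to a positive factor. This function decreases on $(0,A)$ and increases on $(A,\infty)$. Note also that
\begin{equation}\label{eq:Qpos}
Q(u)>0\quad\text{whenever } u(u-L)\ge0 .
\end{equation}

By (II), \emph{the monic quartics $P$ and $S$ have the same sum of roots}, namely
\[
\Sigma=A-B+L .
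\]
We use this through the pencil $R_k=P-kS$, $k\in\mathbb{R}$. Roots are always counted with multiplicity.

\begin{lema}\label{lema:pencil}
\leavevmode
\begin{enumerate}
\item $R_k\not\equiv0$. If $R_k$ has three real roots, then it has exactly four, and their sum is $\Sigma$.
\item Every $R_k$ has a root in $[u_1,u_2]$ and a root in $[v_2,v_1]$.
\item If $Q(u_2)\neq0$ and $k=P(u_2)/S(u_2)$, then $R_k(u_1)=R_k(u_2)=0$. If this $R_k$ has no third root in $J_+$, the positive nest is simple. The same holds for $v_1,v_2$, $J_-$ and the negative nest.
\end{enumerate}
\end{lema}

\begin{proof}
With the normalizations \eqref{eq:lambda} and \eqref{eq:F},
\begin{equation}\label{eq:key}
\lambda-kF=|u|^{m-1}\frac{R_k(u)}{p(u)} .
\end{equation}
The omitted positive factors only rescale the slope of the line, so they play no role.

By Proposition~\ref{prop:cross}, \eqref{eq:key} does not vanish identically. Moreover,
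\[
R_k=(1-k)(u^4-\Sigma u^3)+(\text{terms of degree at most two}).
\]
If $R_k$ has three roots, then $k\ne1$, and (1) follows.

The left-hand side of \eqref{eq:key} takes the same value at the two points of a crossing, whereas $p$ has opposite signs at them. Hence $R_k(u_1)R_k(u_2)\le0$ and $R_k(v_1)R_k(v_2)\le0$, which gives (2).

For the value of $k$ in (3), \eqref{eq:key} vanishes at $u_2$, and therefore at $u_1$. If there is no third root in $J_+$, then \eqref{eq:key} changes sign exactly at $u_1$, $A$ and $u_2$, and Theorem~\ref{theo:crit} applies. In addition $P(A)=R_k(A)\ne0$, so $A\neq\alpha$ and the focus is strong. The negative nest is treated in the same way.
\end{proof}

\section{Number of Limit Cycles}

\subsection{Case (I)}

\begin{prop}\label{prop:I}
In case {\rm(I)}, both nests are simple.
\end{prop}

\begin{proof}
The polynomial $P$ is negative just to the left of $\alpha$ and just to the right of $-\beta$, while $P(0)\ge0$. Let $\sigma$ be its largest root in $[0,\alpha)$, and $-\sigma'$ its smallest root in $(-\beta,0]$. If both are zero, then $P$ is negative on both sides of $0$, so this root is multiple. In every case, up to a positive factor,
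\[
P=(u-\alpha)(u-\sigma)(u+\sigma')(u+\beta).
\]
Therefore $J_+=(\sigma,\infty)$ and $J_-=(-\infty,-\sigma')$, so that $B>\sigma'$. On $J_+$,
\[
\frac{u\Lambda'}{\Lambda}=m+\frac{\sigma}{u-\sigma}+\Big(\frac{u}{u+\sigma'}-\frac{u}{u+B}\Big)+\frac{u}{u+\beta}>0 .
\]
By Corollary~\ref{coro:mono} the positive nest is simple. By symmetry, so is the negative one.
\end{proof}

\subsection{Case (II) with real singular points}

Since $P(0)<0$, the quartic $P$ has an odd number of roots on each half-line. Changing the sign of $u$ if necessary, we can write
\[
P=(u+\beta)(u-\rho_1)(u-\rho_2)(u-\rho_3),\qquad 0<\rho_1\le\rho_2\le\rho_3 .
\]
Then $J_-=(-\infty,0)$ and
\begin{equation}\label{eq:sum}
\rho_1+\rho_2+\rho_3-\beta=\Sigma=A-B+L .
\end{equation}
As $P'(\alpha)>0$, there are two possibilities:
\begin{itemize}
\item[(a)] $\alpha=\rho_3>\rho_2$ and $J_+=(\rho_2,\infty)$;
\item[(b)] $\alpha=\rho_1<\rho_2$ and $J_+=(0,\rho_2)$.
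\end{itemize}

\begin{prop}\label{prop:plus}
The positive nest is simple. In case {\rm(a)}, moreover, $\rho_2<A<\rho_3$.
\end{prop}

\begin{proof}
In case (a), on $J_+$ we have
\[
\frac{u\Lambda'}{\Lambda}=m-1+\frac{u}{u-\rho_1}+\frac{u}{u-\rho_2}+\frac{u}{u+\beta}-\frac{u}{u+B}>m .
\]
Both assertions follow from Corollary~\ref{coro:mono} and $A\in J_+$.

In case (b), if $\beta\ge B$, then on $J_+$
\[
\frac{u\Lambda'}{\Lambda}=m-1-\frac{u}{\rho_2-u}-\frac{u}{\rho_3-u}+\Big(\frac{u}{u+\beta}-\frac{u}{u+B}\Big)<0,
\]
and Corollary~\ref{coro:mono} applies again.

There remains case (b) with $\beta<B$. By \eqref{eq:sum}, $\rho_1+\rho_2+\rho_3<A+L$. Since $A<\rho_2\le\rho_3$, this yields
\[
L>\rho_1+\rho_2>u_1+u_2>0 .
\]
So $u_1,u_2$ are not the two roots of $Q$. As $F(u_1)=F(u_2)$, it follows that $Q(u_2)\ne0$. Put $k=P(u_2)/S(u_2)$. Both $P(u_2)$ and $p(u_2)$ are positive, so $k$ has the sign of $F(u_2)$.

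Suppose that $R_k$ has a third root $u_3\in(0,\rho_2)$. By Lemma~\ref{lema:pencil}(1) and \eqref{eq:sum}, its fourth root is
\[
r=(\rho_1-u_1)+(\rho_2-u_2)+(\rho_3-u_3)-\beta>-\beta .
\]
By Lemma~\ref{lema:pencil}(2), $r<0$. So all four roots lie in $(-\beta,\rho_2)$, and $R_k$ has the same strict sign at $-B$, $-\beta$ and $\rho_2$. This sign is positive, because $R_k(-B)=P(-B)>0$.

Now $p(-\beta)<0$, and $Q(-\beta)>0$ by \eqref{eq:Qpos}. Hence $R_k(-\beta)=-kS(-\beta)>0$ forces $k>0$. It follows that $F(\rho_2)>F(u_2)>0$, and so $S(\rho_2)>0$. But then $R_k(\rho_2)=-kS(\rho_2)<0$, a contradiction. The nest is therefore simple, by Lemma~\ref{lema:pencil}(3).
\end{proof}

\begin{prop}\label{prop:minus}
The negative nest is simple.
\end{prop}

\begin{proof}
We first check that $Q(v_2)>0$. If $L\ge0$, this is \eqref{eq:Qpos}. If $L<0$, then $A<B$, and \eqref{eq:sum} gives $v_2<-\beta<\Sigma<L$, so that \eqref{eq:Qpos} applies again. Hence $k=P(v_2)/S(v_2)$ is defined and positive.

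Suppose that $R_k$ has a third negative root $v_3$. By Lemma~\ref{lema:pencil}(1), \eqref{eq:order} and \eqref{eq:sum}, its fourth root satisfies
\[
r=\Sigma-v_1-v_2-v_3>\Sigma+\max\{B,\beta\}=\max\{A+L,\ \rho_1+\rho_2+\rho_3\}.
\]
This is the only positive root, so $u_2\ge r$ by Lemma~\ref{lema:pencil}(2). In case (b) this contradicts $u_2<\rho_2$.

In case (a), we have $u_2>L$, so $F(u_2)>0$ by \eqref{eq:Qpos}. Since $\rho_2<u_1<A$,
\[
F(\rho_2)>F(u_1)=F(u_2)>0 .
\]
As $p(\rho_2)<0$, we obtain $R_k(\rho_2)=-kS(\rho_2)>0$. On the other hand, $R_k(A)=P(A)<0$, because $\rho_2<A<\rho_3$. Thus $R_k$ has a root in $(\rho_2,A)$. This root is positive and smaller than $r$, which is a contradiction. Lemma~\ref{lema:pencil}(3) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Proposition~\ref{prop:red}, all roots of $P$ are real and we are in case (I) or (II). Both nests are simple by Propositions~\ref{prop:I}, \ref{prop:plus} and \ref{prop:minus}. By $(Q_2)$ there is no third nest.
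\end{proof}

\subsection{Non-real singular points}

\begin{proof}[Proof of Theorem~\ref{theo:zhang}]
By the previous results we may assume that (II) holds and that $P$ has two non-real roots. Then $J_\pm$ are the two half-lines. Changing the sign of $u$ if necessary, let $A\ge B$. Then $L\ge0$ and $Q(v_2)>0$.

Suppose that the negative nest is not simple. By Lemma~\ref{lema:pencil}, some $R_k$ has three negative roots $v_1,v_2,v_3$ and a fourth root
\[
r>\Sigma-v_2>A+L,
\]
and $u_2\ge r$. In particular $Q(u_2)>0$.

If the positive nest were not simple either, some $R_{k'}$ would have three positive roots $u_1,u_2,u_3$ and a fourth root
\[
r'<\Sigma-u_2\le\Sigma-r<v_2 .
\]
Then $R_{k'}$ would have no root in $[v_2,v_1]$, contrary to Lemma~\ref{lema:pencil}(2).
\end{proof}

\section{Examples and Limitations}

Both cases in the proof of Theorem~\ref{theo:main} occur. Recall that when $a=\alpha$, the first Lyapunov quantity of \eqref{eq:L} is a non-zero multiple of $(f'g''-f''g')(\alpha)$, and hence of $\Lambda'(\alpha)$. If this is not zero, moving $a$ across $\alpha$ produces a small limit cycle. Corollary~\ref{coro:mono}, applied in a narrow strip, tells on which side it appears.

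For case (I), consider
\[
s'=sy+1,\qquad y'=-y^2+5-4s^2+\mu(sy+1).
\]
Here $u=s$, $m=1$, $P=(u^2-1)(4u^2-1)$, and $A=B=(-\mu)^{-1/2}$ for $\mu<0$. There are two saddles and two antisaddles. For $\mu=-1$ both antisaddles are weak foci with $\Lambda'>0$. So there are two nests for $\mu$ slightly smaller than $-1$.

For case (II), consider
\[
s'=sy+1,\qquad y'=\tfrac13\left(y^2+15y+67-57s-140s^2\right)+\mu(sy+1).
\]
Here $u=1/s$, $m=1/3$, $A-B=3$, $AB=3\mu/5$, and
\[
P=(u+1)(u-4)(u-5)(u-7).
\]
There are one saddle and three antisaddles. For $\mu=20/3$, the points $u=4$ and $u=-1$ are weak foci. The corresponding functions $\Lambda$ are $x^{-2/3}(5-x)(7-x)$ and $x^{-2/3}(x+5)(x+7)$, and they have negative derivatives at $x=4$ and $x=1$, respectively. So there are two nests for $\mu$ slightly larger than $20/3$.

Theorem~\ref{theo:crit} can only prove uniqueness. It gives no bound for the larger nest when there are two non-real singular points, nor for systems with a single nest. These two cases of Hilbert's problem for quadratic systems remain open.

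\end{document}
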